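\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qed}{\hfill\rule{3mm}{3mm}\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Clustering bounds for unbounded spin systems\\ without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $l^1$-clustering bounds of Abdesselam, Procacci
and Scoppola for the complex $|\psi|^4$ model on the lattice. Their small
self-interaction, large mass and small interaction regimes all follow from one
pathwise inequality for the Langevin equation. This inequality holds at every
coupling $\lambda>0$, and it gives the bound $c^n\lambda^{n/2-1}n!$ on the
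$n$-point cumulants which those authors conjectured for small $\lambda$. The
large self-interaction regime follows from an integration by parts at a single
site.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite set $\Lambda\subset\Z^d$. We study the complex spins
$\psi=(\psi_x)_{x\in\Lambda}$ under the probability measure
$\langle\,\cdot\,\rangle$ on $\C^\Lambda$ whose Lebesgue density is
proportional to $e^{-H}$, where
\[
H(\psi)=\sum_{x,y\in\Lambda}J(x-y)\,\psi_x^*\psi_y
+\frac{\lambda}{4}\sum_{x\in\Lambda}|\psi_x|^4 .
\]
The star is complex conjugation. As in \cite{APS}, we assume that
\begin{itemize}
\item $\lambda>0$;
\item $J:\Z^d\to\C$ has finite support and $J(-x)=J(x)^*$;
\item $J_{\neq}=\sum_{x\neq0}|J(x)|$ satisfies $0<J_{\neq}<J(0)$.
\end{itemize}
We set
\[
m=J(0)-J_{\neq}>0 .
\]

For $\sharp\in\{\emptyset,*\}$, let $z^\sharp$ mean $z$ or $z^*$ accordingly.
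The truncated correlation
$\langle\psi_{x_1}^{\sharp_1},\ldots,\psi_{x_n}^{\sharp_n}\rangle^{\rm T}$
is the joint cumulant of its arguments. An $l^1$-clustering estimate is a bound,
independent of $\Lambda$, on
\[
S_n=\max_{x_1,\sharp_1,\ldots,\sharp_n}\ \sum_{x_2,\ldots,x_n\in\Lambda}
\bigl|\langle\psi_{x_1}^{\sharp_1},\ldots,\psi_{x_n}^{\sharp_n}
\rangle^{\rm T}\bigr| .
\]
Abdesselam, Procacci and Scoppola \cite{APS} proved such estimates in four
regimes: $J(0)$ large, $J_{\neq}$ small, $\lambda$ large, and $\lambda$ small.
The last one, their Theorems 4 and 5, is the main and hardest case. We obtain
all four from the following three statements, each valid for every $\Lambda$.

\begin{Theorem}\label{main}
For all $\lambda>0$ and $n\ge2$,
\[
S_n\le\frac{2\,(n-1)!}{m}\left(\frac{16\lambda}{m^3}\right)^{\frac n2-1}.
\]
\end{Theorem}

\begin{Theorem}\label{twopt}
Let $\lambda\le m^2$, and indicate the coupling by a subscript. For all
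$x\in\Lambda$ and all $\sharp_1,\sharp_2$,
\[
\sum_{y\in\Lambda}\bigl|
\langle\psi_x^{\sharp_1},\psi_y^{\sharp_2}\rangle^{\rm T}_{\lambda}-
\langle\psi_x^{\sharp_1},\psi_y^{\sharp_2}\rangle^{\rm T}_{\lambda=0}\bigr|
\le\frac{100\,\lambda}{m^3}.
\]
\end{Theorem}

\begin{Theorem}\label{large}
If $\sqrt\lambda\ge600\,(J(0)+J_{\neq})$, then
$S_n\le n!\,(85\,\lambda^{-1/4})^n$ for all $n\ge2$.
\end{Theorem}

Theorems \ref{twopt} and \ref{large} are Theorems 5 and 3 of \cite{APS}, with
explicit constants. The other three theorems of that paper, and its conjecture,
are special cases of Theorem \ref{main}.

\begin{Corollary}\label{cor}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] {\rm \cite[Theorem 4]{APS}} If $\lambda\le m^2$, $N\ge1$ and
$n\ge2(N+1)$, then
\[
S_n\le m^{-2N}\,(4/\sqrt m)^n\,\lambda^N\,n!\,.
\]
\item[(b)] {\rm \cite[Theorem 1]{APS}} If $J(0)\ge J_{\neq}+\sqrt\lambda$, then
$S_n\le n!\,(4/\sqrt m)^n$.
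\item[(c)] {\rm \cite[Theorem 2]{APS}} If $J_{\neq}\le J(0)/2$, then
\[
S_n\le n!\left[\frac{12}{\sqrt m}
\Bigl(1+\frac{1}{J(0)}\sqrt{\frac\lambda2}\Bigr)\right]^n .
\]
\item[(d)] {\rm \cite[Conjecture 1]{APS}} For every $\lambda>0$ one has
$S_n\le c^n\lambda^{\frac n2-1}n!$, where $c=4\max(m^{-1/2},m^{-3/2})$.
\end{enumerate}
\end{Corollary}

Estimates of this kind at small $\lambda$ are an input to the work of
Lukkarinen and Spohn \cite{LS} on the weakly nonlinear Schr\"odinger equation.
The proofs known to us use convergent expansions. In \cite{APS}, the Gaussian
measure is decoupled by the Brydges--Kennedy--Abdesselam--Rivasseau forest
formula, the logarithm is taken by a Mayer expansion, and the powers of
$\lambda$ come from a further Taylor expansion. Lohmann \cite{Lohmann} treats a
much wider class of models with a single application of the forest formula
followed by a Mayer expansion; the conjecture is discussed in his Remark 14.
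The loop vertex expansion of Magnen and Rivasseau \cite{MR} replaces the cluster
and Mayer steps by an intermediate field and one forest formula. For the weakly
coupled $\phi^4$ model in one momentum slice, they state a bound with the same
dependence on $n$ and $\lambda$ as in (d), prove it for $n=2$, and sketch the
general case. We have not found Theorem \ref{main}, which has no smallness
hypothesis, in the literature.

Our method is to run the Langevin equation in an external field $h$, with the
same noise for all $h$. The cumulants are the $h$-derivatives of the mean of the
solution at large times. We bound these derivatives before averaging, all orders
at once, for every realization of the noise. The spins are unbounded, but a
large spin also creates a large damping in the equation, and completing a square
shows that the damping wins (Proposition \ref{path}). So there are no trees or
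polymers to count and no large fields to estimate. Apart from basic calculus and
ordinary differential equations, the only outside input is the invariance of the
Gibbs measure under the Langevin equation.

Several ingredients are borrowed. Parisi \cite{Parisi} proposed computing
truncated correlations from variations of the Langevin equation of \cite{PW}.
Rigorous covariance estimates in this spirit, by coupling or by differentiating
the equation, are in \cite{Funaki,GHR}. Maximum principles for correlations in
convex models go back to Helffer and Sj\"ostrand \cite{HS}. For discrete models,
Liu, Wang, Yin and Yu \cite{LWYY} derive analyticity from a Markov chain. Our
seminorm is of the type used in \cite{BFKT,BS}. The proof of Theorem \ref{large}
is a Kirkwood--Salsburg argument \cite{Ruelle}, with the one-site step supplied
by a solution of Stein's equation \cite{Stein}. The step that we believe to be
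new is the pathwise bound of Proposition \ref{path}.

Sections \ref{seclarge} and \ref{secsmall} are independent of each other, and
the main theorem needs only Sections \ref{prelim} and \ref{secsmall}. On
$\C^\Lambda$ we write $(\psi,\psi')=\sum_x\psi_x^*\psi'_x$ and
$|\psi|^2=(\psi,\psi)$. A function on $\C^\Lambda$ is called smooth if it is
$C^\infty$ in the real coordinates.

\section{Preliminaries}\label{prelim}

\subsection{The model in an external field}

The matrix $\tilde J=(J(x-y))_{x,y\in\Lambda}$ is Hermitian. Its diagonal is
$J(0)$, and its off-diagonal absolute row sums are at most $J_{\neq}$. Hence
$(\psi,\tilde J\psi)\ge m|\psi|^2$. By the symmetry
$\psi\mapsto e^{i\theta}\psi$, a moment or cumulant vanishes unless it contains
as many $\psi$'s as $\psi^*$'s.

For $h\in\C^\Lambda$ put
\[
H_h(\psi)=H(\psi)-(h,\psi)-(\psi,h),\qquad Z(h)=\int e^{-H_h},
\]
and let $\langle\,\cdot\,\rangle_h$ be the probability measure with density
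$e^{-H_h}/Z(h)$. Let $\mathcal A=\Lambda\times\{\emptyset,*\}$, and introduce
the Wirtinger derivatives
$\partial_{(x,\emptyset)}=\partial/\partial h_x^*$ and
$\partial_{(x,*)}=\partial/\partial h_x$. The function $\log Z$ generates the
cumulants, and its first derivative is the magnetization
\[
M_x(h)=\partial_{(x,\emptyset)}\log Z(h)=\langle\psi_x\rangle_h,
\qquad M_x(0)=0 .
\]
Therefore
\begin{equation}\label{cumulant}
\langle\psi_x,\psi_{x_2}^{\sharp_2},\ldots,\psi_{x_n}^{\sharp_n}\rangle^{\rm T}
=\partial_{(x_2,\sharp_2)}\cdots\partial_{(x_n,\sharp_n)}M_x(0).
\end{equation}

\subsection{A seminorm on functions of the field}

Fix $n\ge2$ and $r>0$. For a smooth $f:\C^\Lambda\to\C$ and a base point
$g\in\C^\Lambda$, define
\[
\|f\|_g=\sum_{k=0}^{n-1}\frac{r^k}{k!}\sum_{\alpha_1,\ldots,\alpha_k\in\mathcal A}
|\partial_{\alpha_1}\cdots\partial_{\alpha_k}f(g)| .
\]
This is the weighted sum of the moduli of the coefficients of the Taylor
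polynomial of $f$ in the variables $h_x-g_x$ and $(h_x-g_x)^*$. Taylor
polynomials multiply, up to truncation, and conjugation permutes these
variables. Thus
\begin{equation}\label{algebra}
\|f_1f_2\|_g\le\|f_1\|_g\|f_2\|_g,\qquad \|f^*\|_g=\|f\|_g,\qquad
\|h_x-g_x\|_g=r .
\end{equation}
Keeping only the term $k=n-1$ and using (\ref{cumulant}), or its conjugate when
$\sharp_1=*$, we get
\begin{equation}\label{reduction}
S_n\le(n-1)!\;r^{1-n}\,\max_{x\in\Lambda}\|M_x\|_0 .
\end{equation}
The task in every regime is to bound $\|M_x\|_0$ for a suitable $r$.

\subsection{Invariance of the Gibbs measure}

We use the following classical fact; see \cite[Theorem 2.1]{RT}.

\begin{Theorem}\label{inv}
Let $V\in C^2(\R^D)$ be such that $e^{-V}$ is integrable and
$-\xi\cdot\nabla V(\xi)$ is bounded above. Let $B$ be a standard Brownian motion
in $\R^D$. Then the probability measure proportional to $e^{-V(\xi)}d\xi$ is
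invariant for the diffusion $d\xi=-\frac12\nabla V(\xi)\,dt+dB$.
\end{Theorem}

\section{The large self-interaction regime}\label{seclarge}

The substitution $\psi\mapsto(4/\lambda)^{1/4}\psi$ replaces $\lambda$ by $4$
and $J$ by $2\lambda^{-1/2}J$, and it extracts a factor $(4/\lambda)^{n/4}$ from
$S_n$. Since $60\sqrt2<85$, Theorem \ref{large} will follow if we show that
$S_n\le n!\,60^n$ when
\begin{equation}\label{scaled}
\lambda=4,\qquad \sum_{x}|J(x)|\le\frac1{300}.
\end{equation}
We assume (\ref{scaled}) in this section only.

\subsection{An estimate for a single site}

Write $z=\rho e^{i\theta}$, and let $\nu$ be the probability measure on $\C$
proportional to $e^{-\rho^4}\rho\,d\rho\,d\theta$.

\begin{Lemma}\label{stein}
Let $f$ be continuous on $\C\setminus\{0\}$ with $|f|\le\rho+1/\rho$. Then
$|\nu(f)|\le3$. Moreover, there is a continuous $u$ on $\C\setminus\{0\}$ with
$|u|\le6/\rho$ such that, for every quadratic polynomial $P$ in $z$ and $z^*$,
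\[
\nu(fe^P)=\nu(f)\,\nu(e^P)+\nu(u\,e^P\,\partial_\rho P).
\]
\end{Lemma}

\noindent{\bf Proof:}
First, $\nu(\rho+1/\rho)=(\Gamma(\frac34)+\Gamma(\frac14))/\Gamma(\frac12)<3$.
Put
\[
w(\rho,\theta)=\int_\rho^\infty\bigl(f(se^{i\theta})-\nu(f)\bigr)e^{-s^4}s\,ds,
\qquad u=\frac{e^{\rho^4}}{\rho}\,w .
\]
We have $s\,|f-\nu(f)|\le1+3s+s^2\le5+4s^3$, and
$\int_\rho^\infty e^{-s^4}ds\le\Gamma(\frac54)e^{-\rho^4}\le e^{-\rho^4}$.
Hence $|w|\le6e^{-\rho^4}$. The identity is an integration by parts in $\rho$.
The boundary term at infinity is zero. The one at $\rho=0$ is a multiple of
$\int_0^{2\pi}w(0,\theta)\,d\theta$, which is zero by the definition of
$\nu(f)$.
\qed

\subsection{The clustering estimate}

Take $r=1/60$. Call $F=\prod_{x\in X}f_x(\psi_x)$ \emph{admissible on}
$X\subset\Lambda$ if the $f_x$ are continuous on $\C\setminus\{0\}$, all satisfy
$|f_x|\le\rho+1/\rho$, and all but at most one satisfy $|f_x|\le1/\rho$. Let
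\[
K=\sup\ 6^{-|X|}\,\bigl\|h\mapsto\langle F\rangle_h\bigr\|_0 ,
\]
the supremum being over all $X$ and all $F$ admissible on $X$. For fixed
$\Lambda$ and $n$ we have $K<\infty$, since $1/\rho$ is locally integrable on
$\C$. The empty product contributes $1$.

Suppose $X\neq\emptyset$. Write $F=f_x(\psi_x)F'$, choosing $x$ so that every
factor of $F'$ is bounded by $1/\rho$. Apply Lemma \ref{stein} to the integral
over $\psi_x=\rho e^{i\theta}$, with $P=(h,\psi)+(\psi,h)-(\psi,\tilde J\psi)$.
Here
$\partial_\rho P=\sum_\sharp\bigl[e^{-i\theta}(h_x-(\tilde J\psi)_x)\bigr]^\sharp$.
With $F_\sharp=\frac16u(\psi_x)(e^{-i\theta})^\sharp F'$, this gives
\[
\langle F\rangle_h=\nu(f_x)\langle F'\rangle_h
+6\sum_\sharp\Bigl(h_x^\sharp\,\langle F_\sharp\rangle_h
-\sum_{y\in\Lambda}J(x-y)^\sharp\,\langle\psi_y^\sharp F_\sharp\rangle_h\Bigr).
\]
Now $F'$ is admissible on $X\setminus\{x\}$, and $F_\sharp$ is admissible on $X$
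with every factor bounded by $1/\rho$. So $\psi_y^\sharp F_\sharp$ is admissible
on $X\cup\{y\}$, its factor at $y$ being bounded by $1$ or by $\rho$. By
(\ref{algebra}) and (\ref{scaled}),
\[
6^{-|X|}\,\bigl\|h\mapsto\langle F\rangle_h\bigr\|_0
\le\Bigl(\frac36+\frac{12}{60}+\frac{72}{300}\Bigr)K=0.94\,K .
\]
Thus $K\le\max(1,0.94\,K)$, which forces $K\le1$. The choice $F=\psi_x$ gives
$\|M_x\|_0\le6$, and (\ref{reduction}) gives $S_n\le n!\,60^n$. Theorem
\ref{large} is proved.
\qed

\section{The small self-interaction, large mass and small interaction regimes}
\label{secsmall}

We return to arbitrary $\lambda>0$ and $J(0)>J_{\neq}$.

\subsection{The Langevin representation for the magnetization}

Identify $\C^\Lambda$ with $\R^{2|\Lambda|}$. The vector field
$b_h=-\frac12\nabla H_h$ has components
\[
b_h(\psi)_x=h_x-(\tilde J\psi)_x-\frac\lambda2|\psi_x|^2\psi_x .
\]
Since $\tilde J\ge m$ and $|z|^4$ is convex,
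\begin{equation}\label{monotone}
\Re\bigl(\psi-\psi',\,b_h(\psi)-b_h(\psi')\bigr)\le-m|\psi-\psi'|^2 .
\end{equation}
Given a continuous path $B$ in $\C^\Lambda$ with $B(0)=0$, consider the Langevin
equation
\begin{equation}\label{langevin}
\psi(t,h)=B(t)+\int_0^tb_h(\psi(s,h))\,ds .
\end{equation}

\begin{Lemma}\label{rep}
Equation (\ref{langevin}) has a unique solution for all $t\ge0$. It is smooth in
$h$, and its $h$-derivatives are continuous in $(t,h)$. If $B$ is a standard
Brownian motion, then $\E\,\psi_x(t,h)\to M_x(h)$ as $t\to\infty$, for every
$h$.
\end{Lemma}

\noindent{\bf Proof:}
The function $v=\psi-B$ solves the ordinary differential equation
$\dot v=b_h(v+B(t))$. The right side is continuous in $t$ and polynomial in the
real coordinates of $(v,h)$. By (\ref{monotone}),
$\frac12\frac{d}{dt}|v|^2\le|v|\,|b_h(B(t))|$, so no solution blows up, whatever
its initial value. Uniqueness and smooth dependence on $h$ are then standard.

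Let $\psi'$ be the solution driven by the same Brownian motion, but started from
an independent sample of $\langle\,\cdot\,\rangle_h$. Theorem \ref{inv} applies
to $V=H_h$, by (\ref{monotone}) with one argument equal to zero. So
$\E\,\psi'_x(t)=M_x(h)$ for all $t$. The noise cancels in $\psi-\psi'$, and
(\ref{monotone}) gives $|\psi(t,h)-\psi'(t)|\le e^{-mt}|\psi'(0)|$. Take
expectations.
\qed

\subsection{The pathwise estimate}

From now on let
\begin{equation}\label{radii}
R=\frac12\sqrt{\frac m\lambda},\qquad r=\frac{mR}{2},
\qquad\text{so that}\qquad r+2\lambda R^3=mR .
\end{equation}

\begin{Proposition}\label{path}
For every continuous path $B$, every $n\ge2$, every base point $g$, and all
$x\in\Lambda$ and $t\ge0$,
\[
\bigl\|h\mapsto\psi_x(t,h)-\psi_x(t,g)\bigr\|_g<R .
\]
\end{Proposition}

\noindent{\bf Proof:}
Write $\psi_x(t,h)=\phi_x(t)+\eta_x(t,h)$ with $\phi_x(t)=\psi_x(t,g)$. The
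number $\phi_x(t)$ does not depend on $h$, so it is a scalar for the seminorm.
Subtract equation (\ref{langevin}) at $g$ from the same equation at $h$. The
noise cancels, and expanding $(\phi_x+\eta_x)^2(\phi_x+\eta_x)^*$ gives
\[
\dot\eta_x=-a_x\eta_x+Q_x,\qquad \eta_x(0,h)=0,
\]
where $a_x(t)=J(0)+\lambda|\phi_x(t)|^2$ and
\[
Q_x=h_x-g_x-\sum_{y\neq x}J(x-y)\eta_y
-\frac\lambda2\Bigl(\phi_x^2\eta_x^*+2\phi_x\eta_x\eta_x^*+\phi_x^*\eta_x^2
+\eta_x^2\eta_x^*\Bigr).
\]

Suppose the proposition fails. The function $t\mapsto\max_x\|\eta_x(t)\|_g$ is
continuous and vanishes at $0$, so there is a first time $T$ at which it equals
$R$. On $[0,T]$ we use (\ref{algebra}), the inequality
$3|\phi_x|R\le|\phi_x|^2+3R^2$, and (\ref{radii}) to get
\begin{align*}
\|Q_x\|_g&\le r+J_{\neq}R
+\frac{\lambda R}{2}\bigl(|\phi_x|^2+3|\phi_x|R+R^2\bigr)\\
&\le r+J_{\neq}R+\lambda|\phi_x|^2R+2\lambda R^3\ =\ a_xR .
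\end{align*}
By variation of constants,
$\eta_x(T)=\int_0^Te^{-\int_s^Ta_x}\,Q_x(s)\,ds$. Since $a_x$ does not depend on
$h$, it follows that
\[
\|\eta_x(T)\|_g\le R\int_0^Te^{-\int_s^Ta_x}\,a_x(s)\,ds
=R\Bigl(1-e^{-\int_0^Ta_x}\Bigr)<R
\]
for every $x$. This contradicts the choice of $T$.
\qed

\subsection{The clustering estimate}

\noindent{\bf Proof of Theorem \ref{main}:}
In Proposition \ref{path} both $n$ and $g$ are arbitrary. So every
$h$-derivative of $\psi_x(t,h)$ of order $k\ge1$ is bounded by $k!\,Rr^{-k}$,
uniformly in $t$, $h$ and $B$. We may therefore differentiate
$F_t(h)=\E\,\psi_x(t,h)$ under the expectation. Its derivatives obey the same
uniform bounds, and $\|F_t-F_t(0)\|_0\le R$.

By Lemma \ref{rep}, $F_t\to M_x$ pointwise. By the uniform bounds and the
Arzel\`a--Ascoli theorem, all derivatives converge as well. The seminorm is a
finite sum and $M_x(0)=0$, so $\|M_x\|_0\le R$. Now (\ref{reduction}) gives
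\[
S_n\le(n-1)!\;\frac Rr\;r^{2-n},
\]
and by (\ref{radii}) we have $R/r=2/m$ and $r^{-2}=16\lambda/m^3$.
\qed

\noindent{\bf Proof of Corollary \ref{cor}:}
Theorem \ref{main} implies
\[
S_n\le n!\,\Bigl(\frac4{\sqrt m}\Bigr)^{n}
\Bigl(\frac{\sqrt\lambda}{m}\Bigr)^{n-2}.
\]
In cases (a) and (b) we have $\sqrt\lambda/m\le1$, so the last factor is at most
$(\lambda/m^2)^N$ and $1$ respectively. In case (c) we have $m\ge J(0)/2$, so
$\sqrt\lambda/m\le3(1+J(0)^{-1}\sqrt{\lambda/2})$, and the right side is at
least $1$. For (d), use $m^{2-3n/2}\le\max(m^{-1/2},m^{-3/2})^n$.
\qed

\subsection{The two-point function}

\noindent{\bf Proof of Theorem \ref{twopt}:}
By the phase symmetry and conjugation, it is enough to treat
$G(x,y)=\langle\psi_x\psi_y^*\rangle$. The integral of
$\frac{\partial}{\partial\psi_x^*}(\psi_y^*e^{-H})$ is zero, which says that
\[
\tilde JG+\frac\lambda2W=I,\qquad
W(x,y)=\langle|\psi_x|^2\psi_x\psi_y^*\rangle .
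\]
In particular, the two-point function at $\lambda=0$ is $\tilde J^{-1}$, and
$G-\tilde J^{-1}=-\frac\lambda2\tilde J^{-1}W$. Expressing the fourth moment in
cumulants,
\[
W(x,y)=\langle\psi_x,\psi_x,\psi_x^*,\psi_y^*\rangle^{\rm T}+2G(x,x)G(x,y).
\]
By Theorem \ref{main} and $\lambda\le m^2$, the absolute row sums of $W$ are at
most
\[
S_4+2S_2^2\le\frac{192\lambda}{m^4}+\frac{8}{m^2}\le\frac{200}{m^2}.
\]
Those of $\tilde J^{-1}$ are at most $1/m$, by the Neumann series. Hence those
of $G-\tilde J^{-1}$ are at most $100\lambda/m^3$.
\qed

\begin{Remark}
The proofs use only that $\tilde J$ is Hermitian, with diagonal $J(0)$ and
off-diagonal absolute row sums at most $J_{\neq}$. The theorems therefore hold,
with the same constants, for summable $J$ of infinite range, and for periodic
boundary conditions on a torus larger than the range of $J$.
\end{Remark}

\end{document}
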